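# A Rellich identity proof that the elastic Neumann–Poincaré operator is polynomially compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kang and Kawagoe that the elastic Neumann–Poincaré operator on a $C^{1,\alpha}$ surface in $\mathbb R^3$ is polynomially compact, with essential spectrum $\{0,\pm k_0\}$. The divergence theorem shows that, modulo compact operators, it is $k_0$ times the operator that exchanges two isometries with orthogonal ranges. This gives the cubic identity, and a $3\times3$ matrix trace shows that no factor can be dropped. The proof covers every $\alpha>0$, on both $L^2$ and $H^{-1/2}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain whose boundary $\Sigma$ is $C^{1,\alpha}$ for some $\alpha>0$. We may assume $\alpha<1$. Let $n$ be the outward unit normal. Let the Lamé constants satisfy $\mu>0$ and $3\lambda+2\mu>0$, and put
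$$
k_0=\frac{\mu}{2(\lambda+2\mu)},\qquad a_1=\frac{1+2k_0}{2\mu},\qquad a_2=\frac{1-2k_0}{2\mu}.
$$
The Kelvin matrix and the traction are
$$
\Gamma(z)=-\frac{a_1}{4\pi}\frac{I}{|z|}-\frac{a_2}{4\pi}\frac{zz^T}{|z|^3},\qquad
\partial_\nu u=\lambda(\operatorname{div}u)\,n+\mu(\nabla u+\nabla u^T)\,n .
$$
The elastic Neumann–Poincaré operator is
$$
Kf(x)=\mathrm{p.v.}\int_\Sigma \partial_{\nu_x}\Gamma(x-y)\,f(y)\,d\sigma(y),
$$
defined on Hölder densities and extended by continuity. The essential spectrum is the set of $\tau\in\mathbb C$ for which $K-\tau I$ is not Fredholm.

**Theorem 1.** *On each of the spaces $L^2(\Sigma)^3$ and $H^{-1/2}(\Sigma)^3$:*

*(a) $K(K^2-k_0^2I)$ is compact;*

*(b) none of $K(K-k_0I)$, $K(K+k_0I)$, $K^2-k_0^2I$ is compact.*

*Moreover:*

*(c) The eigenvalues of $K$ on $H^{-1/2}(\Sigma)^3$, listed with multiplicity, form three infinite real sequences converging to $0$, $k_0$ and $-k_0$. On both spaces the spectrum consists of these eigenvalues and the three limits.*

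### Previous work

Ando, Ji, Kang, Kim and Yu [2] proved the planar analogue. For $C^\infty$ surfaces, the principal symbol of $K$ was found by Agranovich, Amosov and Levitin [1], and the theorem was proved by Ando, Kang and Miyanishi [3] with pseudodifferential calculus. See also Miyanishi and Rozenblum [14].

The statement for every $\alpha>0$ is due to Kang and Kawagoe [9, Theorems 1.2 and 1.3]. They write $K$ in charts in terms of variable-coefficient Riesz transforms and estimate the kernel of a product of two such transforms. They then rely on [3] for the symbol computation, the patching of charts, and (b). Their argument uses multiplication by $C^\alpha$ functions. This need not be bounded on $H^{-1/2}$ when $\alpha\le 1/2$, so in that range a further step is needed to pass from $L^2$ to $H^{-1/2}$.

Fukushima, Ji and Kang [5] later gave a different proof, for the adjoint operator on $H^{1/2}$ and for $\alpha>1/2$. They decompose surface vector fields into three subspaces, analyse the operator on each, and prove that each is infinite-dimensional.

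There is also general machinery on $L^p$, due to Hofmann, Mitrea and Taylor. It includes compactness results for boundary Riesz transforms obtained by Clifford analysis [7], and a symbol calculus on Lipschitz surfaces with VMO normal [8].

### What is new

The contribution is the proof, which has three steps.

1. The Rellich identity with *constant* vector fields shows that the boundary Riesz transform $R$ is bounded on $L^2$ and is an isometry modulo compact operators.
2. If $N$ is multiplication by $n$, then $K=k_0(RN^*+NR^*)$ modulo compact operators. Parts (a) and (b) on $L^2$ follow in a few lines.
3. An abstract lemma on spaces with two norms transfers the result to $H^{-1/2}$, for every $\alpha>0$.

This argument uses no charts, partitions of unity, Fourier transforms, symbols, Clifford algebras or decompositions of vector fields. It never estimates the kernel of a product of singular integrals, and it does not need the Riesz transforms to commute modulo compact operators.

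The conclusion of step 1 is known in greater generality (see [7]), but we derive it directly. Using Rellich identities to study layer potentials is a standard idea, notably from Verchota [15]. Step 3 rests on an argument of Krein [10] and Lax [11], which we reproduce.

The identities for variable-coefficient Riesz transforms in [9, Theorem 1.1] are no longer needed. For completeness, the appendix gives a short independent proof of them.

## 2. Notation and standard facts

Write $A\equiv A'$ if $A-A'$ is compact between the relevant $L^2$ spaces. Adjoints, unmarked norms and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Sigma)$. For scalar $f\in C^\alpha(\Sigma)$ put
$$
r(z)=\frac{z}{2\pi|z|^3},\qquad
Rf(x)=\mathrm{p.v.}\int_\Sigma r(x-y)f(y)\,d\sigma(y),
$$
$$
Nf=nf,\qquad Bf=n\cdot Rf .
$$
Thus $R=(R_1,R_2,R_3)^T$ and $N$ map scalar functions to vector fields.

We use three standard facts of potential theory.

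**(F1) Weakly singular kernels.** A kernel that is $O(|x-y|^{\alpha-2})$ defines a compact operator on $L^2(\Sigma)$. Indeed, its truncations are Hilbert–Schmidt and converge in norm by Schur's test. Since
$$
|n_x-n_y|\le C|x-y|^\alpha,\qquad |n_x\cdot(x-y)|\le C|x-y|^{1+\alpha}, \tag{1}
$$
the operator $B$ is compact.

**(F2) The jump formula for the harmonic single layer potential.** For $f\in C^\alpha(\Sigma)$, the principal value $Rf$ exists. The field
$$
F(x)=\int_\Sigma r(x-y)f(y)\,d\sigma(y),\qquad x\notin\Sigma,
$$
extends continuously to $\Sigma$ from the outside $(+)$ and from the inside $(-)$, with boundary values
$$
F_\pm=Rf\pm nf .
$$
This is classical [6]. For modern accounts, see [13, Theorem 1.1] for the continuity and [7, §3.3] for the boundary values.

**(F3) Plemelj symmetrization** [2, §2]. On any bounded Lipschitz domain in $\mathbb R^3$, let $S$ be the boundary integral operator with kernel $\Gamma(x-y)$. Then $-\langle Sf,g\rangle$ is an inner product on $H^{-1/2}(\Sigma)^3$ whose norm is equivalent to the usual one. The operator $K$ is bounded and self-adjoint for this inner product.

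Fact (F3) is used only in Section 5.

## 3. The Riesz transform is an isometry modulo compact operators

**Lemma 2.** *The operator $R$ extends to a bounded operator $L^2(\Sigma)\to L^2(\Sigma)^3$. It satisfies $R_k^*=-R_k$ and $R^*R\equiv I$.*

*Proof.* All kernels are real, so it suffices to consider real functions. Let $f\in C^\alpha(\Sigma)$ and let $F$ be as in (F2). Off $\Sigma$, the field $F$ is divergence-free and curl-free. Hence, for $k=1,2,3$,
$$
\operatorname{div}\big(|F|^2e_k-2F_kF\big)=2F\cdot(\partial_kF-\nabla F_k)-2F_k\operatorname{div}F=0 .
$$
Since $F=O(|x|^{-2})$ at infinity, the divergence theorem applies on both sides of $\Sigma$. Substituting $F_\pm=Rf\pm nf$ gives
$$
\begin{aligned}
0&=\int_\Sigma \Big(n_k|F_\pm|^2-2(F_\pm)_k\,(n\cdot F_\pm)\Big)\,d\sigma\\
&=\int_\Sigma\Big(n_k\big(|Rf|^2-f^2\big)-2\,R_kf\;Bf\mp2f\,R_kf\Big)\,d\sigma .
\end{aligned}
$$
Subtracting the two identities gives
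$$
\langle R_kf,f\rangle=0. \tag{2}
$$
Adding them and polarizing gives, for $f,h\in C^\alpha(\Sigma)$,
$$
\int_\Sigma n_k\,(Rf\cdot Rh-fh)\,d\sigma=\int_\Sigma\big(R_kf\;Bh+Bf\;R_kh\big)\,d\sigma .
$$

Take $h=n_kg$ with $g\in C^\alpha(\Sigma)$, and sum over $k$. The operator $\sum_k n_kRn_k$ has kernel $(n_x\cdot n_y)\,r(x-y)$. The operator $\sum_kR_kn_k$ has kernel $n_y\cdot r(x-y)$, so it equals $-B^*$. Therefore
$$
\langle Rf,Rg\rangle=\langle f,g\rangle-\langle Bf,B^*g\rangle+\langle Rf,Vg\rangle, \tag{3}
$$
where $V$ has the vector-valued kernel
$$
(1-n_x\cdot n_y)\,r(x-y)+\big(n_x\cdot r(x-y)\big)\,n_y .
$$
By (1) and (F1), $V$ is compact.

Taking $g=f$ in (3), we get
$$
\|Rf\|^2\le(1+\|B\|^2)\|f\|^2+\|V\|\,\|f\|\,\|Rf\| .
$$
Here $\|Rf\|$ is finite by (F2), so $\|Rf\|\le C\|f\|$. Thus $R$ extends to $L^2(\Sigma)$. Now (2) gives $R_k^*=-R_k$, and (3) gives
$$
R^*R=I-B^2+V^*R\equiv I .\qquad\square
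$$

## 4. Proof of (a) and (b) on $L^2$

**The kernel of $K$.** Let $b$ be a constant vector, $u(z)=\Gamma(z)b$ and $\omega=z/|z|$. Differentiation gives
$$
4\pi|z|^3\,\partial_ju_i=a_1b_iz_j-a_2z_ib_j+a_2(z\cdot b)(3\omega_i\omega_j-\delta_{ij}).
$$
Insert this in the traction and use
$$
\mu(a_1-a_2)=2k_0,\qquad \lambda(a_1-a_2)=1-4k_0,\qquad 2\mu a_2=1-2k_0 .
$$
With $z=x-y$ and $r=r(z)$, we obtain the familiar formula
$$
\partial_{\nu_x}\Gamma(x-y)=k_0\big(r\,n_x^T-n_x\,r^T\big)+(n_x\cdot r)\Big(k_0I+\tfrac32(1-2k_0)\,\omega\omega^T\Big). \tag{4}
$$

Define the bounded operator
$$
T=RN^*+NR^*\quad\text{on }L^2(\Sigma)^3 .
$$
Since $R_j^*=-R_j$, its entries are $T_{ij}=R_in_j-n_iR_j$, and its kernel is $r\,n_y^T-n_x\,r^T$. By (1) and (4), the kernel of $K-k_0T$ is weakly singular. So $K$ is bounded on $L^2(\Sigma)^3$ and
$$
K\equiv k_0T .
$$

**Part (a).** We have $N^*N=I$, $N^*R=B\equiv0$, $R^*N=B^*\equiv0$ and $R^*R\equiv I$. Hence $T$ exchanges $N$ and $R$:
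$$
TN\equiv R,\qquad TR\equiv N .
$$
It follows that
$$
T^2\equiv NN^*+RR^*,\qquad T^3\equiv RN^*+NR^*=T .
$$
Thus $K(K^2-k_0^2I)\equiv k_0^3(T^3-T)\equiv0$.

**Part (b).** For an operator $A=(A_{ij})$ on $L^2(\Sigma)^3$, put $\operatorname{tr}A=A_{11}+A_{22}+A_{33}$. This is an operator on $L^2(\Sigma)$, and it is compact if $A$ is. We have
$$
\operatorname{tr}T=-B^*-B\equiv0 .
$$
Since $R_jR_j^*=R_j^*R_j$, we also have
$$
\operatorname{tr}(T^2)\equiv\sum_j\big(n_j^2+R_jR_j^*\big)=I+R^*R\equiv2I .
$$
The identity of $L^2(\Sigma)^3$ has trace $3I$. Therefore
$$
\operatorname{tr}(T^2\pm T)\equiv2I,\qquad \operatorname{tr}(T^2-I)\equiv-I .
$$
So none of $T^2-T$, $T^2+T$, $T^2-I$ is compact. As $K\equiv k_0T$ and $k_0\ne0$, this proves (b). $\square$

**The spectrum on $L^2$.** By (a) and the spectral mapping theorem, the spectrum of $K$ on $L^2(\Sigma)^3$ is countable, and its essential spectrum lies in $E=\{0,\pm k_0\}$. If $K-\tau I$ were Fredholm for some $\tau\in E$, we could cancel that factor in (a), contradicting (b). So the essential spectrum is exactly $E$.

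## 5. Passage to $H^{-1/2}$

**Lemma 3.** *Let $X\subset H$ be complex Hilbert spaces, with dense and continuous inclusion. Let $K$ be bounded and self-adjoint on $H$. Suppose that $K$ restricts to a bounded operator on $X$ with countable spectrum. Then $K$ has the same spectrum, and the same essential spectrum, on $X$ and on $H$.*

*Proof.* We begin with the argument of Krein and Lax. Let $A$ be bounded on $X$ and symmetric for the inner product of $H$. For $f\in X$ with $\|f\|_H=1$, Cauchy–Schwarz gives $\|A^mf\|_H^2\le\|A^{2m}f\|_H$. Hence
$$
\|Af\|_H\le\|A^{2^j}f\|_H^{2^{-j}}\le\big(C\|f\|_X\big)^{2^{-j}}\|A\|_{X\to X}.
$$
Letting $j\to\infty$ shows that $A$ extends boundedly to $H$. Apply this to $A=(K-tI)^{-1}$ for real $t\notin\sigma_X(K)$. Since $\sigma_H(K)$ is real, we get $\sigma_H(K)\subset\sigma_X(K)$.

Fix $\tau\in\mathbb C$. All but countably many circles $\gamma$ centred at $\tau$ avoid $\sigma_X(K)$. For such a circle, the Riesz projection
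$$
P_\gamma=\frac1{2\pi i}\int_\gamma(zI-K)^{-1}\,dz
$$
is defined on both spaces, and the projection on $X$ is the restriction of the one on $H$. By density, if either has finite rank, then both have the same rank.

It remains to note that these ranks determine both the spectrum and the essential spectrum. On either space:

- $K-\tau I$ is invertible if and only if some $P_\gamma$ is zero;
- $K-\tau I$ is Fredholm if and only if some $P_\gamma$ has finite rank.

The "if" statements hold because $K-\tau I$ is invertible on $\ker P_\gamma$. The first "only if" is clear. For the second, the resolvent set is dense, so by the analytic Fredholm theorem $\tau$ is a regular point or an isolated eigenvalue of finite algebraic multiplicity. $\square$

**End of the proof of Theorem 1.** Apply Lemma 3 with $X=L^2(\Sigma)^3$ and $H=H^{-1/2}(\Sigma)^3$, using the inner product of (F3). The two spectra coincide, and $K$ is a bounded self-adjoint operator on $H$ with essential spectrum $E$.

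By the spectral theorem, $H$ has an orthonormal basis of eigenvectors of $K$, and the subsequential limits of the corresponding eigenvalues are exactly the three points of $E$. Assigning each eigenvalue to a nearest point of $E$ gives the three sequences in (c).

In this basis, a polynomial $q(K)$ is diagonal. It is therefore compact on $H$ if and only if $q$ vanishes on $E$. This gives (a) and (b) on $H^{-1/2}(\Sigma)^3$. $\square$

## Appendix. The identities for variable-coefficient Riesz transforms

Nothing above depends on this appendix. We prove the identities of [9, Theorem 1.1] by the classical device of expanding a planar singular integral in powers of one unitary operator (see Mikhlin [12]).

Let $G=(g_{ij})$ be a positive definite symmetric $2\times2$ matrix function of class $C^\alpha$ on $\mathbb R^2$, equal to $I$ outside a disc $D$. Put
$$
R_j^gf(u)=\frac1{2\pi}\,\mathrm{p.v.}\int_{\mathbb R^2}\frac{(u_j-v_j)\,f(v)}{\big((u-v)^TG(u)(u-v)\big)^{3/2}}\,dv,\qquad j=1,2 .
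$$

**Proposition 4.** *The operators*
$$
R_1^gR_2^g-R_2^gR_1^g\quad\text{and}\quad I+\det G\,\big(g_{11}(R_1^g)^2+2g_{12}R_1^gR_2^g+g_{22}(R_2^g)^2\big)
$$
*are compact on $H^s(\mathbb R^2)$ for $|s|<\alpha$.*

*Proof.* The ordinary Riesz transforms $R_j^0$ have multipliers $-i\xi_j/|\xi|$. A linear change of variables with $u$ fixed shows that, for Schwartz $f$,
$$
R_j^gf(u)=\frac1{(2\pi)^2}\int e^{iu\cdot\xi}\,m_j(u,\xi)\hat f(\xi)\,d\xi,\qquad
m_j=\frac{-i\,(G^{-1}\xi)_j}{\sqrt{\det G\;\,\xi^TG^{-1}\xi}},
$$
where $G=G(u)$. Clearly
$$
m_1m_2=m_2m_1,\qquad \det G\,\sum_{i,j}g_{ij}m_im_j=-1 . \tag{5}
$$

Write $e^{i\theta}=(\xi_1+i\xi_2)/|\xi|$, and let $Z=iR_1^0-R_2^0$ be the unitary operator with this multiplier. Expand $m_j=\sum_{l\in\mathbb Z}c_{jl}(u)e^{il\theta}$. The coefficients are constant outside $D$. Since $m_j$ is a smooth function of $(G,\theta)$, two integrations by parts in $\theta$ give $\sum_l\|c_{jl}\|_{C^\alpha}<\infty$. Hence
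$$
R_j^g=\sum_l c_{jl}Z^l, \tag{6}
$$
with absolute convergence in operator norm.

If $c\in C^\alpha$ is constant outside $D$, the kernel of $cZ-Zc$ is bounded by $C|c(u)-c(v)|\,|u-v|^{-2}$. It is weakly singular on $2D\times2D$ and square integrable elsewhere, so $cZ\equiv Zc$. Thus $cZ^l\equiv Z^lc$ for all $l\in\mathbb Z$. Modulo compact operators, series of the form (6) therefore multiply exactly as the corresponding Fourier series do. Now (5) proves the proposition for $s=0$.

For $|s|<\alpha$, the operator $Z$ is unitary on $H^s$, and multiplication by $c$ has norm at most $C_s\|c\|_{C^\alpha}$. By (6), both operators in the proposition are bounded on all these spaces. Interpolation with $L^2$ gives their compactness, since real interpolation preserves compactness at one endpoint [4]. $\square$

This covers $L^2$ for all $\alpha>0$, and $H^{-1/2}$ for $\alpha>1/2$. For $\alpha\le1/2$ the operators $R_j^g$ need not act on $H^{-1/2}$ at all. Indeed, $G=c^{-2/3}I$ gives $R_j^g=cR_j^0$, so $\sum_jR_j^gR_j^0=-c$. By duality, multiplication by $c$ is unbounded on $H^{-1/2}$ whenever $c\in C^{1/2}\setminus H^{1/2}_{\mathrm{loc}}$. The proof of Theorem 1 avoids this obstruction because only $K$ itself is transferred to $H^{-1/2}$.

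## References

1. M. S. Agranovich, B. A. Amosov, M. Levitin, *Spectral problems for the Lamé system with spectral parameter in boundary conditions on smooth or nonsmooth boundary*, Russ. J. Math. Phys. 6 (1999).
2. K. Ando, Y.-G. Ji, H. Kang, K. Kim, S. Yu, *Spectral properties of the Neumann–Poincaré operator and cloaking by anomalous localized resonance for the elasto-static system*, European J. Appl. Math. 29 (2018); arXiv:1510.00989.
3. K. Ando, H. Kang, Y. Miyanishi, *Elastic Neumann–Poincaré operators on three dimensional smooth domains: polynomial compactness and spectral structure*, Int. Math. Res. Not. (2019); arXiv:1702.03415.
4. M. Cwikel, *Real and complex interpolation and extrapolation of compact operators*, Duke Math. J. 65 (1992).
5. S. Fukushima, Y.-G. Ji, H. Kang, *A decomposition theorem of surface vector fields and spectral structure of the Neumann–Poincaré operator in elasticity*, arXiv:2211.15879.
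6. N. M. Günter, *Potential Theory and Its Applications to Basic Problems of Mathematical Physics*, Ungar, 1967.
7. S. Hofmann, M. Mitrea, M. Taylor, *Singular integrals and elliptic boundary problems on regular Semmes–Kenig–Toro domains*, Int. Math. Res. Not. (2010).
8. S. Hofmann, M. Mitrea, M. Taylor, *Symbol calculus for operators of layer potential type on Lipschitz surfaces with VMO normals, and related pseudodifferential operator calculus*, Anal. PDE 8 (2015).
9. H. Kang, D. Kawagoe, *Surface Riesz transforms and spectral property of elastic Neumann–Poincaré operators on less smooth domains in three dimensions*, arXiv:1806.02026.
10. M. G. Krein, *Compact linear operators on functional spaces with two norms*, Integral Equations Operator Theory 30 (1998); translation of a 1947 paper.
11. P. D. Lax, *Symmetrizable linear transformations*, Comm. Pure Appl. Math. 7 (1954).
12. S. G. Mikhlin, *Multidimensional Singular Integrals and Integral Equations*, Pergamon, 1965.
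13. D. Mitrea, M. Mitrea, J. Verdera, *Characterizing regularity of domains via the Riesz transforms on their boundaries*, Anal. PDE 9 (2016); arXiv:1410.2444.
14. Y. Miyanishi, G. Rozenblum, *Spectral properties of the Neumann–Poincaré operator in 3D elasticity*, Int. Math. Res. Not. (2021); arXiv:1904.09449.
15. G. Verchota, *Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains*, J. Funct. Anal. 59 (1984).
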